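\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\kket}[1]{|#1\rangle\!\rangle}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\QED}{\mathrm{QED}}
\newcommand{\SZKL}{\mathsf{SZK_L}}
\newcommand{\DQC}{\mathsf{DQC1}}
\newcommand{\Gk}{G_{\mathrm{key}}}
\newcommand{\Gmin}{G_{\mathrm{min}}}
\newcommand{\Gmaj}{G_{\mathrm{maj}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\poly}{poly}

\title{On the entropy of constant-depth circuits\\ in one and two dimensions}
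\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The output entropy of a shallow circuit can be hard to estimate. Gheorghiu and Hoban proved this from Learning with Errors (LWE) for constant-depth circuits with unbounded fan-out. For bounded fan-out, Gheorghiu recently proved it from the Dense-Sparse LPN assumption. We determine the complexity of the classical problem: comparing the entropies of constant-depth, bounded fan-out circuits on a 2D grid is exactly as hard as for arbitrary log-depth circuits, and is complete for the class $\SZKL$. The quantum problem inherits this hardness, and we obtain 2D constant-depth pseudoentangled states from standard LWE. We then show that the classical and quantum problems behave differently on a line. The classical one is easy, whereas estimating the entanglement entropy between the even and odd qubits of a 1D constant-depth circuit is $\DQC$-hard. Both hardness results hold at additive error $\nu^{1-\gamma}$ on $\nu$ qubits, for every constant $\gamma>0$, and carry over to ground states of commuting Hamiltonians with a constant spectral gap.
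\end{abstract}

\tableofcontents

\section{Introduction}

Entropy measures the randomness of a distribution and the entanglement of a pure state. The difficulty of computing it from a description of the source is captured by the \emph{entropy difference} problem, $\ED$: given two circuits, decide whose output has more entropy. Goldreich and Vadhan proved that $\ED$ is complete for statistical zero knowledge, $\mathsf{SZK}$~\cite{GV}. Ben-Aroya, Schwartz and Ta-Shma proved that its quantum version, $\QED$, is complete for $\mathsf{QSZK}$~\cite{BST}.

How simple can the circuits be before the problem becomes easy? Dvir, Gutfreund, Rothblum and Vadhan showed that for cubic polynomial maps it is complete for $\SZKL$, the variant of $\mathsf{SZK}$ with a logspace verifier and simulator~\cite{DGRV}. This class contains most natural problems known to be in $\mathsf{SZK}$, such as graph isomorphism and quadratic residuosity. Gheorghiu and Hoban showed that $\ED$ and $\QED$ are LWE-hard in logarithmic and in constant depth~\cite{GH}. Both works use randomized encodings~\cite{AIK06} in which one input bit may influence many outputs. The circuits therefore need \emph{unbounded fan-out}, which is not available in constant depth with two-qubit gates. Gheorghiu and Hoban asked what happens when fan-out is bounded, and whether the classical and quantum problems then differ.

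The best answer so far is due to Gheorghiu~\cite{Ghe26a}. He gave a bounded fan-out encoding of \emph{$\F_2$-linear} maps. From it he derived hardness for 2D constant-depth circuits under the Dense-Sparse LPN assumption of Dao and Jain~\cite{DJ}, and he left open whether LWE suffices. An extension of the encoding to linear maps over $\Z_q$ leads to depth $O(\log\log n)$~\cite{Ghe26b}. There is also a known obstacle to a general solution: some constant-depth functions have no randomized encoding in which each input influences only $O(1)$ outputs~\cite{AIK09}.

We show that this obstacle does not apply to entropy. Fan-out can be removed from \emph{every} classical log-depth circuit, and the result laid out in the plane. By a different argument, we show that quantum circuits give a hard problem even on a line.

\subsection{Main results}

Following~\cite{GH}, $\ED_{\log}$ and $\ED_{O(1)}$ denote entropy difference for circuits of logarithmic and constant depth, with unbounded fan-out. The superscripts $\mathrm{2D}$ and $\mathrm{1D}$ indicate constant-depth, bounded fan-out circuits that are geometrically local on a grid or a line. In the quantum case the cut is always between the even and the odd sites. We write $S(f)$ for the entropy of $f$ on a uniform input. Formal definitions are in Section~\ref{sec:prelim}.

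Our first result is a compiler that preserves entropy up to a fixed shift.

\begin{theorem}\label{thm:compiler}
Let $f:\bits^n\to\bits^m$ be a map in which each output bit depends on at most four input bits, and let $0<\epsilon<1$. In deterministic time $\poly(n,m,1/\epsilon)$ one can construct a 2D-local map $F$ such that
\[
|S(F)-S(f)-\kappa|\le\epsilon .
\]
The number $\kappa$ and the dimensions of the grid depend only on $n$, $m$ and $\epsilon$.
\end{theorem}

The main idea is that no input bit of $F$ plays the role of an input $x_i$ of $f$. Instead, $x_i$ is the \emph{majority} of many random votes, so a single bit almost never changes it. This, together with the inverse-polynomial error, is how we avoid the impossibility result of~\cite{AIK09}. It is enough for $x_i$ to select one of two long keys, while the other key and $x_i$ itself stay hidden. Each vote adds one dimension of noise to a random linear encoding of the key it votes against. With high probability the winning key survives and the losing key is erased. We output the two noisy encodings \emph{in a hidden order}. This can be done locally, because each site may choose its own order and announce only whether it agrees with its neighbours.

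The compiler gives an unconditional classification.

\begin{theorem}\label{thm:complete}
The problems $\ED_{\log}$, $\ED_{O(1)}$ and $\ED^{\mathrm{2D}}$ are equivalent under polynomial-time reductions, and $\ED^{\mathrm{2D}}$ is $\SZKL$-complete. Moreover, $\QED^{\mathrm{2D}}$ is $\SZKL$-hard, even when the circuits act on $\nu$ qubits and the entropies differ by at least $\nu^{1-\gamma}$, for any constant $\gamma>0$.
\end{theorem}

The exponent cannot be raised to $1$, since error $O(\nu/\sqrt{\log\nu})$ is achievable in polynomial time (Appendix~\ref{app:alg}). The compiler also preserves average-case hardness, which answers the question of~\cite{Ghe26a} about LWE.

\begin{theorem}\label{thm:lwe}
Fix $\gamma>0$ and LWE parameters as in Section~\ref{sec:crypto}. There is a polynomial-time map from pairs $(\mathbf A,y)$ to 2D constant-depth circuits $C_{\mathbf A,y}$ on $\nu$ qubits, and a threshold $\theta$ depending only on the parameters, such that, except with negligible probability,
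\[
S(C_{\mathbf A,y})\le\theta\ \text{ for an LWE sample},\qquad
S(C_{\mathbf A,y})\ge\theta+\nu^{1-\gamma}\ \text{ for a uniform pair}.
\]
Under the LWE assumption the two distributions of circuits are computationally indistinguishable.
\end{theorem}

In the terminology of~\cite{BFG}, these states are public-key pseudoentangled across a fixed cut.

Our last result concerns one dimension. Recall that $\DQC$ is the one-clean-qubit model~\cite{KL}, which is believed to be hard to simulate classically.

\begin{theorem}\label{thm:1d}
$\ED^{\mathrm{1D}}$ can be solved in randomized polynomial time. In contrast, $\QED^{\mathrm{1D}}$ is $\DQC$-hard, even when the entropies differ by at least $\nu^{1-\gamma}$, for any constant $\gamma>0$.
\end{theorem}

So unless $\DQC$ is classically easy, a quantum-classical separation of the kind asked about in~\cite{GH} occurs on the line. For the proof we build a state whose entropy is a trace of $g(U)$, where $U$ is a constant-depth unitary and $g$ is a fixed function. Since $x\log x$ is singular at $0$, the Fourier coefficients of $g$ decay only polynomially. The entropy is thus sensitive to polynomially large powers of $U$, and these can run a deep computation.

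\subsection{Discussion and open questions}

Several ingredients of our proofs are known. The keys in Lemma~\ref{lem:keys} are a standard garbled gate, or private simultaneous messages protocol~\cite{FKN}. The grid encoding of a linear map is that of~\cite{Ghe26a}, with earlier versions of the masking idea in~\cite{AIK06,AIK09}. The threshold behaviour of random linear codes is familiar from secret sharing~\cite{CCG}. Revealing only differences of neighbouring bits is the idea behind the poor man's cat state~\cite{WKST}, which also appears in~\cite{Ghe26a}. Section~\ref{sec:1d} uses a Feynman--Kitaev clock~\cite{KSV}, and traces of functions of log-local Hamiltonians are known to be $\DQC$-hard~\cite{Bra,JLS}. To our knowledge, the new ideas are the selection of keys by a hidden majority and the entropy formula of Lemma~\ref{lem:invol}.

Our cut passes through the whole system. With one more dimension it can be made flat, by placing its two sides in adjacent layers. Thus the entanglement of constant-depth circuits is $\DQC$-hard across a straight line in 2D, and $\SZKL$-hard across a plane in 3D. The compiler has a cryptographic consequence as well: any one-way function in $\mathsf{NC}^1$ yields a 2D-local one (Appendix~\ref{app:owf}).

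Our results concern the Shannon and von Neumann entropies, and we make no claim about other R\'enyi entropies. We have not optimised the depth. Two questions remain on the quantum side. Does $\QED$ for log-depth \emph{quantum} circuits reduce to $\QED^{\mathrm{2D}}$? And can a quantum computer solve $\QED^{\mathrm{1D}}$ efficiently? Theorem~\ref{thm:1d} gives evidence only against classical algorithms.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are in base $2$, and sums of bits are over $\F_2$. We use $S$ for both the Shannon and the von Neumann entropy, and $h$ for the binary entropy function. The normalised trace is $\tau(X)=\Tr(X)/\Tr(I)$. For an operator $X$, let $\kket{X}=\sum_{i,j}X_{ij}\ket{i}_A\ket{j}_B$. Then $(Y\otimes Z)\kket{X}=\kket{YXZ^{T}}$.

Quantum circuits consist of arbitrary one- and two-qubit gates, specified to polynomially many bits. By continuity of entropy~\cite{Aud}, rounding has an exponentially small effect, which we ignore.

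\subsection{Complexity theory}

All reductions are deterministic, polynomial-time and many-one. An instance of $\ED$ is a pair of Boolean circuits $f_1,f_2$ of fan-in two with $|S(f_1)-S(f_2)|\ge1$. The task is to decide which entropy is larger. Restricting the depth gives $\ED_{\log}$ and $\ED_{O(1)}$.

\begin{definition}[Local maps]
A Boolean map is \emph{2D-local} if its input and output bits are placed on the sites of a rectangle in $\Z^2$, at most $D_0$ bits per site, and each output depends only on inputs within distance $D_0$. It is \emph{1D-local} if the rectangle has height one. Here $D_0\ge84$ is any fixed constant. $\ED^{\mathrm{2D}}$ and $\ED^{\mathrm{1D}}$ are $\ED$ for such maps, given by their layouts and truth tables.
\end{definition}

Local maps have constant-depth circuits with bounded fan-in and bounded fan-out.

\begin{definition}[Local quantum circuits]
Let $C$ be a circuit of nearest-neighbour gates on a rectangle of qubits. Let $A$ be the set of sites with even coordinate sum, and $B$ its complement. We write $S(C)$ for the entropy of the reduced state of $C\ket{0\cdots0}$ on $A$. In $\QED^{\mathrm{2D}}$ one is given two such circuits of depth at most $d_0$ with $|S(C_1)-S(C_2)|\ge1$, and must decide which entropy is larger. $\QED^{\mathrm{1D}}$ is the case of height one. Here $d_0$ is a sufficiently large absolute constant.
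\end{definition}

\begin{lemma}[Layout and repetition]\label{lem:layout}
\begin{enumerate}
\item[(a)] Suppose qubits labelled $A$ or $B$ are placed on a rectangle or line, $O(1)$ per site. Suppose a state is prepared by $O(1)$ layers of gates, each acting on qubits within distance $O(1)$. Then its entanglement entropy equals $S(C)$ for an efficiently computable nearest-neighbour circuit $C$ of constant depth, on a rectangle or line respectively.
\item[(b)] For every 2D-local map $F$ there is such a circuit with $S(C)=S(F)$.
\item[(c)] An inverse-polynomial entropy gap can be amplified to $\nu^{1-\gamma}$ on $\nu$ qubits, with polynomial overhead and no change in depth.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Replace each site by a square or segment of constant even side. Put its $A$ qubits on even positions and its $B$ qubits on odd positions, and leave the spare qubits in $\ket0$. Each gate now lies in a box of constant size, which meets $O(1)$ other boxes of the same layer. Greedy colouring splits the layer into $O(1)$ rounds of disjoint boxes. Within its box, each gate is a product of $O(1)$ nearest-neighbour gates.

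(b) Apply (a) to the state proportional to $\sum_z\ket{F(z)}_A\ket{z}_B$. Its reduced state on $A$ is diagonal and equals the output distribution of $F$.

(c) Suppose the gap is $\Delta$ on $\nu_0$ qubits. Then $t$ copies side by side have gap $t\Delta$ on $t\nu_0$ qubits, and any $t\ge(\nu_0/\Delta)^{1/\gamma}$ suffices.
\end{proof}

\begin{theorem}[\cite{DGRV}]\label{thm:dgrv}
Entropy difference is $\SZKL$-complete for maps whose output bits are computed by branching programs, and also for polynomial maps of degree three over $\F_2$.
\end{theorem}

The standard complete problem for $\DQC$ is \emph{trace estimation}~\cite{KL,SJ}. We use the following form. Given a quantum circuit $C$ and $0<\delta\le1$, with $1/\delta$ in unary, decide whether $\operatorname{Re}\tau(C)\ge\delta$ or $\operatorname{Re}\tau(C)\le-\delta$. This is $\DQC$-hard because a one-clean-qubit circuit $V$ returns $0$ with probability $\frac12+\frac12\tau(Z_1V^\dagger Z_1V)$.

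\subsection{Cryptography}\label{sec:crypto}

\paragraph{Learning with Errors.}
An LWE sample is a pair $(\mathbf A,\mathbf As+e \bmod q)$, where $\mathbf A\in\Z_q^{m\times n}$ and $s\in\Z_q^n$ are uniform and $e\in\Z^m$ is a random short vector. The LWE assumption says that efficient quantum algorithms cannot distinguish this from a uniform pair~\cite{Reg}. We take $q\ge8$ and $3n\log q\le m\le\poly(n)$, and require $\|e\|_1\le q/128$ except with negligible probability. This covers a polynomial modulus with Gaussian noise of rate $c/m$, for a small constant $c$.

\paragraph{Randomized encodings.}
We use perfect randomized encodings in the following form.

\begin{theorem}[\cite{AIK06}]\label{thm:aik}
Given a log-depth circuit for $f$, one can construct in polynomial time a map $\hat f(x,r)$ in which each output bit depends on at most four input bits, with the following properties. Each map $\hat f(x,\cdot)$ is injective. The images of $\hat f(x,\cdot)$ and $\hat f(x',\cdot)$ are equal if $f(x)=f(x')$, and disjoint otherwise. If $f$ is one-way, so is $\hat f$.
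\end{theorem}

Hence, for any distribution of $x$ and an independent uniform string $r$ of length $|r|$,
\begin{equation}\label{eq:aik}
S(\hat f(x,r))=S(f(x))+|r| .
\end{equation}

\section{Entropy difference for two-dimensional circuits}

In this section we construct the compiler and then derive Theorems~\ref{thm:complete} and~\ref{thm:lwe}.

\subsection{Removing fan-out}

Let $f$ be as in Theorem~\ref{thm:compiler} and put $k=84m$. We first arrange that the only role of each input bit is to select keys.

\begin{lemma}\label{lem:keys}
One can efficiently construct Boolean functions $K_c^0,K_c^1$ of $r\in\bits^{68m}$ and indices $o(c)\in[n]$, for $c\in[k]$, with the following properties.
\begin{enumerate}
\item[(a)] For $c$ in the $j$th block of $84$ indices, $K_c^0$ and $K_c^1$ depend only on the $j$th block of $68$ bits of $r$.
\item[(b)] Let $K(x,r)=\big(K_c^{x_{o(c)}}(r)\big)_{c\in[k]}$. For each $x$ and uniform $r$, this string is distributed as $\iota(f(x),r')$, where $r'\in\bits^{51m}$ is uniform and $\iota$ is a fixed, efficiently computable injection.
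\end{enumerate}
In particular, $S(K)=S(f)+51m$.
\end{lemma}
\begin{proof}
We treat each output bit with its own randomness. Write it as $\varphi(\xi)$, where $\xi\in\bits^4$ lists the relevant bits of $x$. Draw $\alpha\in\bits^4$ and $64$ bits $p_{i,t}$, for $i\in[4]$ and $t\in\bits^4$. Output the $4+64+16$ bits
\[
e_i=\xi_i+\alpha_i,\qquad
p_{i,t}\cdot\mathbf 1[\xi_i+\alpha_i=t_i],\qquad
\pi_t=\varphi(t+\alpha)+\sum_{i=1}^4p_{i,t}.
\]
Each of them depends on at most one bit of $x$. This defines $o(c)$, which is arbitrary for the bits $\pi_t$.

Fix $x$. The string $e$ is uniform. Given $e$, the second group displays $32$ of the bits $p_{i,t}$ and is zero elsewhere. All four bits $p_{i,e}$ are displayed, and $\pi_e=\varphi(\xi)+\sum_ip_{i,e}$. For $t\ne e$, the bit $\pi_t$ contains an undisplayed $p_{i,t}$ that affects no other output. The block therefore consists of $4+32+15=51$ independent uniform bits together with an invertible encoding of $\varphi(\xi)$.
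\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compiler}]
Set $\beta=\epsilon/(2k)$ and $\lambda=\lceil\log(4n/\beta)\rceil$. Let $N=2M+1$ be the least odd integer with $\sqrt N\ge4n(k+\lambda)/\beta$.

\paragraph{The grid.}
There are rows $a=0,\dots,nM$ and columns $c=1,\dots,k+nN$. Every column, and every row other than row $0$, has an \emph{owner} in $[n]$. The first $k$ columns are \emph{key columns}, and column $c\le k$ is owned by $o(c)$. The others are \emph{vote columns}. Each $i\in[n]$ owns $N$ vote columns and $M$ rows.

We define a weighted acyclic graph on a node set $V$. Each site has a node $(a,c,\downarrow)$, owned by the owner of column $c$. Each site with $a\ge1$ also has a node $(a,c,\to)$, owned by the owner of row $a$. The arcs are
\begin{align*}
(a-1,c,\downarrow)&\longrightarrow(a,c,\downarrow)&&\text{with weight }1,\\
(a,c-1,\to)&\longrightarrow(a,c,\to)&&\text{with weight }1,\\
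(a,c,\downarrow)&\longrightarrow(a,c,\to)&&\text{with weight }G_{ac}\in\F_2,\text{ if $a$ and $c$ have the same owner}.
\end{align*}
An arc of the third kind is present even when its weight is $0$. If $a$ and $c$ have different owners we put $G_{ac}=0$. Write $o(v)$ for the owner of a node $v$. Arcs only join nodes with the same owner, and the nodes of each owner form a connected graph.

We identify column $c$ with its \emph{source} $(0,c,\downarrow)$. The $nM$ nodes $(a,k+nN,\to)$ are \emph{terminals}. Let $E$ be the matrix in which $E_{vv'}$ is the weight of the arc $v'\to v$, or $0$ if there is no such arc. The graph is acyclic, so $I+E$ is invertible over $\F_2$. The vector $z=(I+E)^{-1}s$ solves $z=s+Ez$. If $s$ is supported on the sources, this recursion copies $s_c$ down column $c$ and accumulates $\sum_cG_{ac}s_c$ along row $a$. Thus
\begin{equation}\label{eq:terminal}
(I+E)^{-1}s\ \text{ equals }\ Gs\ \text{ on the terminals}.
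\end{equation}

\paragraph{The map $F$.}
The inputs of $F$ are:
\begin{itemize}
\item the string $r$ of Lemma~\ref{lem:keys}, and the weight $G_{ac}$ of each arc of the third kind;
\item a bit $u_v$ for each node, and a bit $w_c$ for each vote column;
\item two masks $\mu_v^0,\mu_v^1$ for each non-terminal node. On terminals we set $\mu_v^0=\mu_v^1=0$.
\end{itemize}
For $b\in\bits$, define $s^b$, supported on the sources, and $y^b\in\F_2^V$ by
\[
s_c^b=\begin{cases}K_c^b(r)&\text{for a key column},\\ w_c(u_c+b)&\text{for a vote column},\end{cases}
\qquad\qquad y^b=(I+E)\mu^b+s^b .
\]
The outputs of $F$ are:
\begin{enumerate}
\item all the weights $G_{ac}$;
\item the bit $u_v+u_{v'}$ for each arc $v'\to v$;
\item the ordered pair $\big(y_v^{u_v},\,y_v^{u_v+1}\big)$ for each node $v$.
\end{enumerate}
Place the $j$th block of $r$ at site $(0,84j)$, and $w_c$ at $(0,c)$. Place the bits belonging to a node at its site, and those belonging to an arc at its head. No site holds more than $84$ bits, and every output depends only on inputs within distance $84$. So $F$ is 2D-local, and it can be written down in the stated time.

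\paragraph{An equivalent form of the output.}
Let the inputs be uniform. Let $x_i$ be the majority of the bits $u_c$ over the $N$ vote columns owned by $i$, and put
\[
d_v=u_v+x_{o(v)} .
\]
Flipping $u_v$ at all nodes owned by $i$ flips $x_i$ and leaves $d$ unchanged. Hence $x$ is uniform and independent of $d$, and $S(d)=|V|-n$.

The outputs of type 2 equal $d_v+d_{v'}$, so they are determined by $d$. Conversely, by connectivity they determine $d$ up to one flip per owner. That flip is fixed by the fact that $d$ has majority $0$ on the vote columns of each owner. These outputs are therefore in bijection with $d$.

For $b\in\bits$ put $\tilde y_v^{\,b}=y_v^{x_{o(v)}+b}$, and define $\tilde\mu^b$ and $\tilde s^{\,b}$ in the same way. The pair output at $v$ is $(\tilde y_v^{\,d_v},\tilde y_v^{\,d_v+1})$. Given $d$, the outputs of type 3 are thus a known rearrangement of $(\tilde y^{\,0},\tilde y^{\,1})$. Since arcs respect owners, $\tilde y^{\,b}=(I+E)\tilde\mu^b+\tilde s^{\,b}$, that is,
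\begin{equation}\label{eq:unmask}
(I+E)^{-1}\tilde y^{\,b}=\tilde\mu^b+(I+E)^{-1}\tilde s^{\,b}.
\end{equation}
For fixed $(r,G,u,w)$, the bits of $(\tilde\mu^0,\tilde\mu^1)$ are a permutation of those of $(\mu^0,\mu^1)$. So the non-terminal coordinates of the two vectors in~\eqref{eq:unmask} form a uniform string $Z$ of length $2(|V|-nM)$, independent of $(r,G,u,w)$. By~\eqref{eq:terminal}, the terminal coordinates are $Y^b=G\tilde s^{\,b}$.

Split $G$ into three submatrices: $\Gk$ for the key columns, $\Gmin$ for the vote columns with $d_c=1$, and $\Gmaj$ for those with $d_c=0$. Split $w$ accordingly. On a vote column $\tilde s_c^{\,b}=w_c(d_c+b)$, so
\begin{equation}\label{eq:Y}
Y^0=\Gk K(x,r)+\Gmin w_{\mathrm{min}},\qquad
Y^1=\Gk K(\bar x,r)+\Gmaj w_{\mathrm{maj}},
\end{equation}
where $\bar x$ is the bitwise complement of $x$. We have shown that the output of $F$ is in bijection with $(G,d,Z,Y^0,Y^1)$.

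\paragraph{The entropy.}
Fix $(G,d)$. Then $x$, $r$ and $w$ are still independent and uniform. Given $(x,r)$, the pair $(Y^0,Y^1)$ is uniform on a coset $\Lambda$ of $\im\Gmin\times\im\Gmaj$. The entropy of $(Y^0,Y^1)$ is therefore $\rk\Gmin+\rk\Gmaj+S(\Lambda)$. Averaging over $(G,d)$, and adding the entropies of $G$, $d$ and $Z$, gives
\begin{equation}\label{eq:total}
S(F)=\kappa_0+S(\Lambda\mid G,d),
\end{equation}
where
\[
\kappa_0=M(k+nN)+(|V|-n)+2(|V|-nM)+\mathbb E[\rk\Gmin+\rk\Gmaj].
\]
The ranks involve only vote columns, so $\kappa_0$ depends only on $n$, $m$ and $\epsilon$.

Call $(G,d)$ \emph{good} if the columns of $[\Gk\ \Gmin]$ are linearly independent and $\Gmaj$ has full row rank. In that case the second component of $\Lambda$ is the whole space, and the first is an injective function of $K(x,r)$. Hence $S(\Lambda)=S(K)=S(f)+51m$. For any $(G,d)$, the coset $\Lambda$ is a function of $2k$ key bits, so $S(\Lambda)$ and $S(K)$ both lie in $[0,2k]$. With $\kappa=\kappa_0+51m$, Equation~\eqref{eq:total} gives
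\[
|S(F)-S(f)-\kappa|\le2k\Pr[(G,d)\text{ is not good}].
\]

\paragraph{The failure probability.}
Up to reordering, $G$ is block diagonal, with one uniformly random block of $M$ rows per owner. It is independent of $d$. Let $t_i\le M$ be the number of minority votes of owner $i$. Each value of $t_i$ has probability at most $2\binom NM2^{-N}\le2/\sqrt N$. Hence
\[
\Pr[t_i>M-k-\lambda]\le2(k+\lambda)/\sqrt N .
\]
Suppose $t_i\le M-k-\lambda$. Then the $i$th block of $[\Gk\ \Gmin]$ has at most $M-\lambda$ columns, and the $i$th block of $\Gmaj$ has at least $M+\lambda$ columns. By a union bound over nonzero linear combinations, the former has dependent columns with probability at most $2^{-\lambda}$. Likewise, the latter has dependent rows with probability at most $2^{-\lambda}$. In total,
\[
\Pr[(G,d)\text{ is not good}]\le n\left(\frac{2(k+\lambda)}{\sqrt N}+2^{1-\lambda}\right)\le\beta .
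\]
Since $2k\beta=\epsilon$, the theorem follows.
\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Clearly $\ED^{\mathrm{2D}}$ reduces to $\ED_{O(1)}$, which reduces to $\ED_{\log}$. Conversely, let $(f_1,f_2)$ be an instance of $\ED_{\log}$, and apply Theorem~\ref{thm:aik} to both maps. Pad the encoding that has the shorter random string with fresh input bits, copied to the output, until the lengths agree. By~\eqref{eq:aik}, the entropy difference is now exactly $S(f_1)-S(f_2)$.

Next add unused inputs and constant outputs, so that both maps have the same $n$ and $m$. Apply Theorem~\ref{thm:compiler} with $\epsilon=1/4$. The shift $\kappa$ is the same for both maps and cancels. So $S(F_1)-S(F_2)$ has the sign of $S(f_1)-S(f_2)$ and magnitude at least $1/2$. Two copies of each map, side by side, form an instance of $\ED^{\mathrm{2D}}$.

Cubic maps have log-depth circuits, and each output of a local map has a branching program of constant size. Theorem~\ref{thm:dgrv} now shows that $\ED^{\mathrm{2D}}$ is $\SZKL$-complete. The quantum statement follows from Lemma~\ref{lem:layout}(b) and (c).
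\end{proof}

\subsection{Hardness based on Learning with Errors}

We use a variant of the function in~\cite{GH}, with uniform noise in place of Gaussian noise.

\begin{proof}[Proof of Theorem~\ref{thm:lwe}]
Choose powers of two $B_1,B_2$ with $16nq\le B_1<32nq$ and $q/8<B_2\le q/4$. For $b\in\bits$, $x\in\{0,\dots,B_1-1\}^n$ and $z\in\{0,\dots,B_2-1\}^m$, let
\[
f_{\mathbf A,y}(b,x,z)=\mathbf Ax+by+z \bmod q .
\]
Given $b$, the output is a shift of $\mathbf Ax+z$. So $S(f_{\mathbf A,y})=S(\mathbf Ax+z \bmod q)+\mathcal I$, where $\mathcal I$ is the mutual information between $b$ and the output.

Consider the first term. For a nonzero $x'\in\Z_q^n$, the coordinates of $\mathbf Ax'$ are independent and uniform on a subgroup of some order $\ell\ge2$. At most $2\lceil\ell/4\rceil-1\le3\ell/4$ elements of this subgroup lie in $(-q/4,q/4)$. Hence the map $(x\bmod q,z)\mapsto\mathbf Ax+z \bmod q$ is injective except with probability $q^n(3/4)^m$, which is negligible. When it is injective, the first term equals $s_0=S(x\bmod q)+m\log B_2$, which does not depend on $\mathbf A$.

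If $y$ is uniform, it lies in $\mathbf A\Z_q^n+(-B_2,B_2)^m$ with probability at most $q^n2^{-m}$. Otherwise the outputs for $b=0$ and $b=1$ have disjoint supports, and $\mathcal I=1$.

If $y=\mathbf As+e$, setting $b=1$ amounts to shifting $(x,z)$ by $(s,e)$. The two conditional output distributions are then within total variation distance $nq/B_1+\|e\|_1/B_2\le1/8$. They share a common component of weight $7/8$, so $\mathcal I\le1/8$.

Regarded as a function of $(\mathbf A,y,b,x,z)$, the map $f$ has efficiently constructible log-depth circuits~\cite{BCH}. Apply Theorem~\ref{thm:aik} to it, hardwire $(\mathbf A,y)$, and apply Theorem~\ref{thm:compiler} with $\epsilon=1/8$. Neither entropy shift depends on $(\mathbf A,y)$. So there is a number $s_1$, depending only on the parameters, such that the resulting 2D-local map has entropy at most $s_1+1/4$ in the LWE case and at least $s_1+7/8$ in the uniform case. Lemma~\ref{lem:layout}(b) and (c) give the circuits and the threshold. The circuits are computed from $(\mathbf A,y)$ in polynomial time, so a distinguisher for them is a distinguisher for LWE.
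\end{proof}

\section{Entropy difference for one-dimensional circuits}\label{sec:1d}

In this section we prove Theorem~\ref{thm:1d}. We first express an entanglement entropy through the spectrum of a unitary, and then encode a computation in that spectrum.

\subsection{The entropy of two reflections}

Define $g(e^{i\phi})=h\big(\frac{1+\cos\phi}2\big)$, so that $0\le g\le1$.

\begin{lemma}\label{lem:fourier}
For a constant $c_0$,
\[
g(e^{i\phi})=c_0-\sum_{j\ge1}c_j\cos(2j\phi),\qquad c_j=\frac1{j(4j^2-1)\ln2}.
\]
In particular, $c_{lT}\le c_T/l^3$ for all integers $l,T\ge1$.
\end{lemma}
\begin{proof}
For $\phi\notin\pi\Z$ we have the standard series $\ln\frac{1\pm\cos\phi}2=-2\ln2-2\sum_{t\ge1}(\mp1)^t\frac{\cos t\phi}t$. Therefore
\begin{align*}
g(e^{i\phi})\ln2&=2\ln2+2\sum_{t\text{ even}}\frac{\cos t\phi}t-2\cos\phi\sum_{t\text{ odd}}\frac{\cos t\phi}t\\
&=2\ln2-1+\sum_{j\ge1}\Big(\frac1j-\frac1{2j-1}-\frac1{2j+1}\Big)\cos(2j\phi).
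\end{align*}
The bracket equals $-1/(j(4j^2-1))$. Both sides are continuous, so the identity holds for all $\phi$.
\end{proof}

Consider a register of qubits. Let $R_1$ be a product of $a\ge1$ swaps of disjoint pairs of qubits, and $R_2$ a product of $b\ge1$ swaps of disjoint pairs. For $u\in\bits^a$, let $R_1(u)$ apply only those swaps of $R_1$ whose bit in $u$ is $1$. Define $R_2(v)$ likewise, and write $\partial u=(u_i+u_{i+1})_i$.

\begin{lemma}\label{lem:invol}
Let $\Gamma$ be a unitary on the register, and let $\omega$ be a density matrix commuting with $R_1$, $R_2$ and $\Gamma$. Put $U=\Gamma^\dagger R_1\Gamma R_2$. Then the state
\begin{equation}\label{eq:psi}
\ket\Psi=2^{-(a+b)/2}\sum_{u\in\bits^a}\sum_{v\in\bits^b}\ket{v,\partial u}_A\,\ket{u,\partial v}_B\,\kket{R_1(u)\,\Gamma\sqrt\omega\,R_2(v)}
\end{equation}
has entanglement entropy $a+b-2+S(\omega)+\Tr[\omega\,g(U)]$.
\end{lemma}
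\begin{proof}
Let $x=u_1$, $y=v_1$, $d_i=u_i+x$ and $e_j=v_j+y$. Then $d$ is in bijection with $\partial u$, and $e$ with $\partial v$. After a relabelling on each side, $A$ holds $(y,d,e)$ and $B$ holds $(x,d,e)$. Also $R_1(u)=R_1(d)R_1^x$ and $R_2(v)=R_2^yR_2(e)$.

Let $A$ apply $\Gamma^\dagger R_1(d)$ to its copy of the register, controlled on $d$. Let $B$ apply $R_2(e)$ to its copy, controlled on $e$. These operations do not change the entanglement. With $P=\Gamma^\dagger R_1\Gamma$ and $Q=R_2$, the state becomes
\[
\Big(2^{-(a+b-2)/2}\sum_{d,e}\ket{d,e}_A\ket{d,e}_B\Big)\otimes\Big(\frac12\sum_{x,y\in\bits}\ket y_A\ket x_B\kket{P^xQ^y\sqrt\omega}\Big).
\]
The first factor contributes $a+b-2$. The operators $P$ and $Q$ are Hermitian involutions that commute with $\omega$. So the reduced state of the second factor on $A$ is
\[
\frac14\sum_{y,y'}\ket y\bra{y'}\otimes\omega\sum_xP^xQ^{y+y'}P^x
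=\frac12\begin{pmatrix}\omega&\omega\Theta\\ \omega\Theta&\omega\end{pmatrix},
\qquad\Theta=\frac{Q+PQP}2 .
\]
This is unitarily equivalent to $\omega\frac{I+\Theta}2\oplus\omega\frac{I-\Theta}2$. Since $\Theta$ commutes with $\omega$, its entropy is $S(\omega)+\Tr\big[\omega\,h\big(\frac{I+\Theta}2\big)\big]$. Finally, $h\big(\frac{1+t}2\big)$ is a function of $t^2$, and $U=PQ$ satisfies
\[
\Theta^2=\frac{2I+PQPQ+QPQP}4=\Big(\frac{U+U^\dagger}2\Big)^2 .
\]
Hence $h\big(\frac{I+\Theta}2\big)=g(U)$.
\end{proof}

\subsection{Hardness based on trace estimation}

Call a circuit $W=W_1W_2\cdots W_T$ on $n$ qubits \emph{padded} if:
\begin{itemize}
\item each $W_j$ acts on neighbouring qubits $q_j,q_j+1\in[n]$;
\item $|q_{j+1}-q_j|\le1$, and $q_j$ never changes in two consecutive steps;
\item $T>n$, and $W_j=I$ for $j>T-n$.
\end{itemize}
By inserting swaps and identity gates, any circuit can be padded in polynomial time without changing its unitary. Further identity gates increase $T$ as needed.

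\begin{lemma}\label{lem:clock}
Let $W$ be a padded circuit with $T$ gates, let $L=2T$, and let $0<\eta\le1/(2L)$. One can efficiently construct a 1D constant-depth circuit $C_W$ on $O(T)$ qubits with
\[
S(C_W)=\sigma-p\sum_{l\ge1}c_{lT}\,|\tau(W^l)|^2+\zeta .
\]
Here $p=L\eta(1-\eta)^{L-1}\ge L\eta/2$, the error satisfies $0\le\zeta\le pL\eta$, and $\sigma$ depends only on $T$ and $\eta$.
\end{lemma}
\begin{proof}
The register has $L$ \emph{clock} qubits and $L$ \emph{data} qubits, each family indexed by $\Z_L$. On both families, $R_1$ exchanges positions $j$ and $1-j$, and $R_2$ exchanges $j$ and $-j$. So $a=L$ and $b=L-2$.

For each $1\le j\le T-n$, take the gate that applies $W_j$ to data qubits $j+q_j$ and $j+q_j+1$, controlled on clock qubit $j$. The sequence $j+q_j$ is nondecreasing, has steps of size at most $2$, and takes each value at most twice. These gates can therefore be arranged in $O(1)$ layers. Let $\Gamma$ be the resulting circuit; the order of its gates will not matter. Let
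\[
\omega=\mathrm{diag}(1-\eta,\eta)^{\otimes L}\otimes(I/2)^{\otimes L},
\]
with the first factor on the clock. The operators $R_1$, $R_2$ and $\Gamma$ preserve the Hamming weight of the clock, and $\omega$ is a scalar on each weight sector. So Lemma~\ref{lem:invol} applies.

\paragraph{Locality.}
Put data qubit $i$, for $1-T\le i\le T$, at site $|i|$ of a line. Put clock qubits $j$ and $1-j$, for $1\le j\le T$, at site $j+q_j$. The $A$ and $B$ copies of a qubit share a site. Each site holds $O(1)$ qubits. Every gate of $\Gamma$, and every swap of $R_1$ or $R_2$, has range at most $2$.

Order the swaps of each reflection by their leftmost site. Consecutive swaps then start at most two sites apart. Place $u_i$ and $(\partial u)_i$ at the $i$th swap of $R_1$, and similarly for $v$ and $R_2$. We prepare~\eqref{eq:psi} in four steps:
\begin{enumerate}
\item Prepare $\kket{\sqrt\omega}$, which is a product of two-qubit states, and put each $u_i$ and $v_j$ in $\ket+$.
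\item Apply $\Gamma$ to the $A$ copy.
\item Apply the swaps of $R_1$ to the $A$ copy, controlled on the $u_i$. Apply those of $R_2$ to the $B$ copy, controlled on the $v_j$.
\item Compute $\partial u$ and $\partial v$ with CNOT gates.
\end{enumerate}
Each step has constant depth and constant range, so Lemma~\ref{lem:layout}(a) gives $C_W$.

\paragraph{The weight sectors.}
Let $\tau_w$ be the normalised trace on the sector of clock weight $w$, and let $p_w=\binom Lw\eta^w(1-\eta)^{L-w}$. Then
\[
\Tr[\omega\,g(U)]=\sum_wp_w\,\tau_w(g(U)).
\]
For $w=0$ we have $\Gamma=I$, so that term depends only on $T$ and $\eta$. The terms with $w\ge2$ sum to some $\zeta$ with $0\le\zeta\le(L\eta)^2/2\le pL\eta$.

For $w=1$, let $\ket j\ket z$ be the basis state in which clock qubit $j$ is on and data qubit $j+i$ holds $z_i$, for all $i\in\Z_L$. Let $J$ be the qubit permutation $i\mapsto-i$ acting on $\ket z$. Put $W_j=I$ for residues $j$ outside $\{1,\dots,T\}$. In this basis,
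\[
R_1=\sum_j\ket{1-j}\bra j\otimes J,\qquad
R_2=\sum_j\ket{{-j}}\bra j\otimes J,\qquad
\Gamma=\sum_j\ket j\bra j\otimes W_j ,
\]
where $W_j$ acts on positions $q_j,q_j+1$ of $z$. It follows that
\[
U=\sum_j\ket{j+1}\bra j\otimes W_{j+1}^\dagger\,JW_{-j}J .
\]
The second factor is $W_{j+1}^\dagger$ for $0\le j<T$, and $JW_{L-j}J$ for $T\le j<L$. One full turn of the clock, starting from $0$, therefore applies
\[
(JW_1J)\cdots(JW_TJ)\,W_T^\dagger\cdots W_1^\dagger=(JWJ)\,W^\dagger .
\]
A full turn from any other starting point applies a conjugate of this operator. The factors $JWJ$ and $W^\dagger$ act on positions $\{-n,\dots,-1\}$ and $\{1,\dots,n\}$, which are disjoint because $L>2n$. Hence
\[
\tau_1(U^{lL})=|\tau(W^l)|^2,\qquad\text{and}\qquad\tau_1(U^t)=0\ \text{ if }L\nmid t .
\]
By Lemma~\ref{lem:fourier}, $\tau_1(g(U))=c_0-\sum_{l\ge1}c_{lT}|\tau(W^l)|^2$. Since $p_1=p$, the claim holds with $\sigma=2L-4+S(\omega)+p_0\tau_0(g(U))+pc_0$.
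\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
First let $F$ be a 1D-local map with $n$ inputs. For any $y$, the probability $\Pr_z[F(z)=y]$ can be computed exactly by dynamic programming along the line, keeping only the inputs in a window of constant width. For a sample $y$ from $F$, the quantity $-\log\Pr_z[F(z)=y]$ lies in $[0,n]$ and has mean $S(F)$. By Hoeffding's inequality, $O(n^2)$ samples estimate $S(F)$ to within $1/4$ with probability $0.99$. This solves $\ED^{\mathrm{1D}}$.

For the quantum statement, let $(C,\delta)$ be an instance of trace estimation. We add some qubits whose purpose is to suppress the terms $l\ge2$ in Lemma~\ref{lem:clock}. Let $l_0=\lceil6/\delta\rceil$ and
\[
D=\bigotimes_{t=2}^{l_0}\mathrm{diag}(1,e^{i\pi/t}),\qquad\text{so that}\qquad
|\tau(D^l)|^2=\prod_{t=2}^{l_0}\cos^2\frac{\pi l}{2t}.
\]
For $2\le l\le l_0$ the product vanishes, because of the factor $t=l$. For $l=1$ it is at least
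\[
\frac12\cdot\frac34\cdot\Big(1-\frac{\pi^2}4\sum_{t\ge4}\frac1{t^2}\Big)\ge\frac38\Big(1-\frac{\pi^2}{12}\Big)>\frac1{16}.
\]
Define $W_\pm=\big(\ket0\bra0\otimes I\pm\ket1\bra1\otimes C\big)\otimes D$. Then $\tau(W_\pm)=\frac12(1\pm\tau(C))\,\tau(D)$, and so
\[
|\tau(W_+)|^2-|\tau(W_-)|^2=|\tau(D)|^2\operatorname{Re}\tau(C).
\]
Pad both circuits to the same length $T$, and apply Lemma~\ref{lem:clock} with $L\eta=c_T\delta/64$. The terms with $2\le l\le l_0$ vanish. The later terms are controlled by $\sum_{l>l_0}c_{lT}\le c_T/(2l_0^2)\le c_T\delta/64$, and both errors $\zeta$ lie in $[0,pc_T\delta/64]$. Therefore
\[
\Big|S(C_{W_-})-S(C_{W_+})-pc_T|\tau(D)|^2\operatorname{Re}\tau(C)\Big|\le\frac{pc_T\delta}{32}.
\]
The main term has magnitude at least $pc_T\delta/16$. So $S(C_{W_-})-S(C_{W_+})$ has the sign of $\operatorname{Re}\tau(C)$ and magnitude at least $pc_T\delta/32=\Omega(\delta^2/T^6)$. Lemma~\ref{lem:layout}(c) completes the reduction.
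\end{proof}

\section{Hamiltonian quantum entropy difference}

In the Hamiltonian version of the problem~\cite{GH}, one is given two local Hamiltonians and compares the entanglement entropies of their ground states. We again use the cut between even and odd sites.

\begin{corollary}
Consider Hamiltonians on $\nu$ qubits that are sums of commuting, geometrically local projectors, with a unique zero-energy ground state and spectral gap $1$. For every constant $\gamma>0$, Hamiltonian entropy difference with gap $\nu^{1-\gamma}$ is $\SZKL$-hard and LWE-hard in 2D, and $\DQC$-hard in 1D.
\end{corollary}
\begin{proof}
As in~\cite{BGM,GH}, map a circuit $C$ to $H_C=\sum_iC\ket1\bra1_iC^\dagger$. This is unitarily equivalent to $\sum_i\ket1\bra1_i$. So its terms commute, its gap is $1$, and its unique ground state is $C\ket{0\cdots0}$. The $i$th term is supported within distance $d_0$ of qubit $i$. Now apply Theorems~\ref{thm:complete}, \ref{thm:lwe} and~\ref{thm:1d}.
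\end{proof}

In 2D, hardness with a constant spectral gap was known from Dense-Sparse LPN~\cite{Ghe26a}. In 1D, the earlier results~\cite{BZZ,Ghe26a} have an inverse-polynomial spectral gap. They are stronger than ours in other respects: \cite{BZZ} separates near-area-law from near-volume-law states across geometric cuts, and \cite{Ghe26a} gives hardness against quantum algorithms.

The unique ground state of a chain with a constant gap can be approximated by a matrix product state in classical polynomial time~\cite{LVV}. The corollary shows that the entanglement between its even and odd sites is nevertheless $\DQC$-hard to estimate.

\appendix

\section{Estimating the entropy to nearly linear error}\label{app:alg}

A standard blocking argument shows that the exponent in our hardness results is the best possible.

\begin{lemma}
For a 1D or 2D circuit $C$ of depth $d_0$ on $\nu$ qubits, $S(C)$ can be estimated to within $O(\nu/\sqrt{\log\nu})$ in deterministic polynomial time.
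\end{lemma}
\begin{proof}
Cut the rectangle into blocks of side at most $\ell=\lceil\sqrt{\log\nu}\rceil$, so that at most $2d_0\nu/\ell$ gates act between blocks. Delete these gates one at a time. Each deletion changes the output state by a unitary on a set $X$ of at most $2^{d_0}$ qubits. Such a unitary does not change the entropy of $A\setminus X$, which is always within $|X|$ of the entropy of $A$. So each deletion changes $S(C)$ by at most $2^{d_0+1}$.

The remaining state is a product over blocks. The entropy of each block can be computed to error $1/\nu$ in time $2^{O(\ell^2)}\poly(\nu)=\poly(\nu)$, and we output the sum.
\end{proof}

\section{One-way functions on a grid}\label{app:owf}

One-way functions with bounded fan-in and fan-out, and geometrically local ones, were constructed from the hardness of decoding random linear codes in~\cite{AIK09,AIK10}. The compiler gives them from a generic assumption.

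\begin{corollary}
If there is a one-way function computed by uniform log-depth circuits, then there is a 2D-local one-way function.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:aik}, there is a one-way function $f$ in which each output depends on at most four inputs. Construct $F$ as in Theorem~\ref{thm:compiler} with $\epsilon=1/2$. Then $(G,d)$ is good with probability at least $3/4$. The bijection between outputs of $F$ and tuples $(G,d,Z,Y^0,Y^1)$ is efficiently computable in both directions.

We turn an inverter for $F$ into one for $f$. Given $f(x)$ for a uniform $x$, sample $(G,d)$ and abort unless it is good. Sample $K$ from $f(x)$ using Lemma~\ref{lem:keys}(b). Set $Y^0=\Gk K+\Gmin w_{\mathrm{min}}$ for a fresh uniform $w_{\mathrm{min}}$, and choose $Y^1$ and $Z$ uniformly. By~\eqref{eq:Y}, this yields exactly the output distribution of $F$ conditioned on $(G,d)$ being good.

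Run the inverter on this sample. Any preimage has the same $(G,d,Y^0)$. The columns of $[\Gk\ \Gmin]$ are independent, so it also has the same $K$. By Lemma~\ref{lem:keys}(b), its string of majorities $x'$ satisfies $f(x')=f(x)$.

Hence no efficient algorithm inverts $F$ with probability non-negligibly above $1/4$. By Yao's amplification theorem~\cite{Yao}, the product of polynomially many independent copies of $F$ is one-way. Placing the copies side by side keeps the map 2D-local.
\end{proof}

\end{document}
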